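# Direct integral method for sine-Gordon type equations with arbitrary dispersion and dissipation: classification of all algebraic traveling waves and an answer to Fan's second problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The direct integral method classifies the traveling waves of the sine-Gordon, sinh-Gordon, double and triple sine-Gordon, Dodd–Bullough–Mikhailov and Zhiber–Shabat equations by means of their energy integrals. We replace the linear part of these equations by a constant coefficient operator of any order, allow a constant force, and find every traveling wave that satisfies an algebraic first order equation. There are two explicit families. The same classification holds for the multiple sine-Gordon equation whenever the order exceeds the number of harmonics, and this threshold is sharp. Finally we answer Fan's second problem for these equations. Auxiliary equations of degree $r>4$ give no new solution of the sine-Gordon equation at any order, but they do give one for a fifth order double sine-Gordon equation.

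## 1. Introduction

A traveling wave $u(\xi)$ can be found by the direct integral method as soon as it satisfies a first order equation

$$\dot u=G(u),\qquad\text{that is,}\qquad \xi-\xi_0=\int\frac{du}{G(u)}. \tag{1}$$

Liu [1] combined this with the complete discrimination system for polynomials and classified the traveling waves of many equations, including the six named in the abstract. Each of those six reduces to $\ddot u=f(u)$, so the energy integral supplies $G$. Damping or higher order dispersion destroys this reduction, although particular waves may still satisfy (1). For equations that cannot be reduced to an integral, Liu left open the problem of proving that Fan's expansion method [2] gives new solutions when its auxiliary polynomial has degree $r>4$.

We consider $\mathcal P(\partial_t,\partial_x)u=f(u)$, where $\mathcal P$ is any polynomial without constant term. With $D=d/d\xi$, its traveling waves satisfy

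$$Lu=a_0D^Nu+a_1D^{N-1}u+\dots+a_{N-1}Du=f(u),\qquad f(u)=\sum_{j=-h}^{d}f_je^{ju}. \tag{2}$$

Here $N,d,h\ge1$ and $a_0f_df_{-h}\neq0$. All constants are complex, so $u=iU$ gives the trigonometric equations.

We call a nonconstant analytic solution *algebraic* if $F(e^u,\dot u)=0$ for some nonzero polynomial $F$. This means that (1) holds with $G$ algebraic in $e^u$. The definition adapts that of Gasull and Giacomini [3]. It includes every solution for which $e^u$ or $\dot u$ is algebraic in a solution of an autonomous algebraic first order equation. Thus it covers the tanh, Jacobi function and Fan expansions of all degrees.

Particular solutions of (2) are known, notably the $4\pi$-kinks of the fourth order sine-Gordon and double sine-Gordon equations [4,5]. The damped second order sine-Gordon equation has been classified qualitatively [6]. For polynomial equations, completeness has been studied with Laurent series [7,8], invariant curves [3] and Puiseux series [9,10]. Eremenko's theorem [8] concerns meromorphic solutions and requires that there be finitely many Laurent series. Solutions of (2) are branched in general, and for even $N$ their series can contain a free coefficient. We know of no earlier classification of the algebraic solutions of (2) with damping or higher order terms.

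In the present paper we show that two families suffice.

**Binomial solutions.** These satisfy

$$\dot u^{\,k}=Q(e^u), \tag{3}$$

where $L$ is a polynomial in $D^k$, and $Q(w)$ is a Laurent polynomial with extreme exponents $kd/N$ and $-kh/N$. The polynomial $y^k-Q(w)$ is irreducible over $\mathbb C(w)$. The multiplicity $m$ of each zero of $Q$ in $\mathbb C^*$ satisfies $m\ge k$ or $(k-m)\mid k$.

**Pendulum solutions.** Here $d=h$, and $\theta=\frac dN(u-u_0)$ satisfies

$$\dot\theta^2=A+B\sinh^2\theta,\qquad B\ne0. \tag{4}$$

Equivalently, $\dot u^2=C+\alpha e^{2du/N}+\beta e^{-2du/N}$ with $\alpha\beta\ne0$.

**Theorem 1.** *Every algebraic solution of (2) is a binomial or a pendulum solution in each of the following cases:*

*(a) $N$ divides neither $2d$ nor $2h$;*

*(b) $d=h$, and $N\le2$, or $N=2d$, or $N=d=3$;*

*(c) $\{d,h\}=\{1,2\}$.*

For $d=h\le3$ and for $\{d,h\}=\{1,2\}$, these cases cover every operator $L$. So the theorem applies to all six equations above with an arbitrary linear part. For general $d=h$ it covers every $N>d$, and we shall see that its conclusion fails for every $N=d=h\ge5$.

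Section 2 describes the branches of an algebraic solution. Section 3 proves (a), and Section 4 proves (b) and (c). Section 5 gives the converse and the explicit lists. Section 6 treats sharpness and Fan's problem.

## 2. The branches of an algebraic solution

In Sections 2–4 we divide (2) by $a_0$, so that $a_0=1$. Put $w=e^u$, and let a prime denote $d/du=w\,d/dw$. Then $y=\dot u$ is an algebraic function of $w$. Its conjugates $y_1,\dots,y_k$ over $\mathbb C(w)$ all satisfy

$$\mathcal L[y]:=\sum_{j=0}^{N-1}a_jP_{N-j}[y]=f,\qquad P_n[y]=(y\,\partial_u)^{n-1}y. \tag{5}$$

We write $\operatorname{Tr}$ for the sum over these conjugates. Summing Puiseux branches is an idea used by Demina [9,10]. Here we compare such sums at the two *ends* $w=\infty$ and $w=0$. The points of $\mathbb C^*$ are called *finite*, and near a finite point we put $x=u-u_0$.

We repeatedly use the fact that an algebraic function whose branches are all bounded, at the finite points and at the ends, is constant. For an expression in two conjugates, it is enough to check boundedness for all pairs of branches.

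**Lemma 1.** *At a finite point, a branch $y\sim Cx^\mu$ has $\mu\ge1$ or $\mu=1-1/n$ with $n$ a positive integer. A branch that does not vanish there is analytic. All $P_j[y]$ are bounded there, and $du/y$ has no zero there on the Riemann surface of $y$.*

*Proof.* If $\mu\ge1$, then $y\partial_u$ does not lower orders and $du/y$ has a pole.

If $\mu<1$, invert $\xi=\int_0^x dx/y$. This gives a Puiseux series $x(\xi)$ with positive exponents that solves $Lx=f(u_0+x)$. Suppose $\nu$ is its least noninteger exponent. Then $\xi^{\nu-N}$ occurs on the left and not on the right, which is impossible. So $x$ is a power series in $\xi$, of some order $n$. Hence $\mu=1-1/n$, and $\xi$ is a local parameter. The claims follow. ∎

At an end we use the notation

$$s=d/N,\ \ v=1/w\quad\text{at }w=\infty;\qquad s=-h/N,\ \ v=w\quad\text{at }w=0,$$

and $b$ is the denominator of $s$ in lowest terms. Put $\Pi_n(t)=\prod_{i=1}^n(1-t/i)$. For $0\le j\le n$ and $j<t<j+1$ we have $\prod_i|i-t|<j!\,(n-j)!$. Hence

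$$|\Pi_n(t)|<1\quad(0<t<n+1). \tag{6}$$

**Lemma 2.** *At each end there are series $Y=c_0w^s(1+\cdots)\in w^s\mathbb C[[v]]$ and $m_j\in\mathbb C[[v]]$ with the following properties.*

*(i) Every Puiseux solution of (5) has the form*

$$y=Z+\sum_{j=1}^{N-1}m_jZ^{1-j}+O(Y^{1-N}),\qquad Z=\zeta Y,\quad\zeta^N=1. \tag{7}$$

*(ii) Suppose $j$ is not a sum of smaller indices $i\geq1$ with $a_i\ne0$, repetitions allowed. If $a_j=0$, then $m_j\equiv0$. In any case, the value of $m_j$ at the end is*

$$-\frac{(j+1)(N-j-1)!}{N!}\,a_js^{-j}. \tag{8}$$

*(iii) A Puiseux solution is determined by its coefficients of $w^s$ and $w^{s-Ns}$. If $N$ is odd, it is determined by $\zeta$.*

*Proof.* A bounded $y$ makes $\mathcal L[y]$ bounded. For an unbounded $y\sim Cw^\mu$ we have $P_n[y]\sim(n-1)!\,\mu^{n-1}y^n$. So $\mu=s$ and $C^N$ is determined.

We next linearize. Let $\delta=y\partial_u$ and $\delta I=\psi$. Since $(1+\epsilon\psi)\delta=\delta+\epsilon[\delta,I\delta]$, we have

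$$\frac{d}{d\epsilon}P_N[y(1+\epsilon\psi)]\Big|_{\epsilon=0}=\delta^N(Iy)-I\delta^Ny. \tag{9}$$

For $y=Cw^s$ and $\tau=1/(sy)$ we have $\delta=-d/d\tau$, and

$$\delta^n\tau^{t-1}=n!\,\Pi_n(t)\,\tau^{t-1-n}. \tag{10}$$

Thus a relative change $\epsilon\tau^\nu$ of $y$, with $\nu>0$, causes to leading order the relative change $\Lambda(\nu)\epsilon\tau^\nu$ of $\mathcal L[y]$, where

$$\Lambda(\nu)=\frac{N\,\big(1-\Pi_N(1+\nu)\big)}{1+\nu}.$$

We have $\Pi_N(N+1)=(-1)^N$ and $|\Pi_N(t)|>1$ for $t>N+1$. Together with (6), this shows that $\Lambda(\nu)=0$ only when $\nu=N$ is even. This proves (iii).

Now let $\zeta$ be an indeterminate, and substitute

$$y=\zeta c_0w^s\Big(1+\sum_{0<i/|s|+j<N}c_{ij}\,v^i(\zeta w^s)^{-j}\Big),\qquad i,j\ge0,$$

into $\zeta^{-N}\mathcal L[y]=f+O(1)$. The unknown $c_{ij}$ first appears with the nonzero factor $\Lambda(i/|s|+j)$, so the $c_{ij}$ are determined successively. A true solution with the same $\zeta$ cannot differ from this series at a relative order $\nu<N$. Collecting powers of $\zeta$ gives (7).

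The construction is invariant under $(y,\zeta,a_i)\mapsto(\lambda y,\lambda\zeta,\lambda^ia_i)$. So the coefficients of $m_j$ are polynomials of weight $j$ in the $a_i$. Under the hypothesis of (ii), only the term linear in $a_j$ remains. Its value (8) follows from $\Lambda(j)=N/(j+1)$. ∎

Two consequences will be used throughout. First, continuation around an end permutes the branches and multiplies each $\zeta$ by a primitive $b$-th root of unity. Hence

$$\sum_i\zeta_i^{\,n}=0\quad\text{unless } b\mid n. \tag{11}$$

Second, (8) gives the following test.

**Two-end test.** *If $j$ is as in Lemma 2(ii) and $m_j$ has the same value at both ends, then either $a_j=0$, or $j$ is even and $d=h$.*

**Lemma 3.** *Let $N\ge4$, $a_1=0$, $a_2\ne0$ and $0<\nu_0\le\min(3,N-2)$. If $m_2=c+O(Y^{-\nu_0})$ at an end, with $c$ constant, then $Y=c_0w^s\big(1+O(Y^{-\nu_0})\big)$ there.*

*Proof.* Suppose that $Y=c_0w^s(1+\epsilon_0w^{-s\nu}+\cdots)$ with $\epsilon_0\ne0$ and $0<\nu<\nu_0$. Define $\tau$ by $\delta=Y\partial_u=-d/d\tau$, with $\tau=0$ at the end. Then

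$$s\tau Y=1+\frac{\nu\epsilon_0}{1+\nu}w^{-s\nu}+\dots=1+\epsilon\tau^\nu+\cdots,\qquad\epsilon\ne0.$$

By (9), the terms with $\zeta^{-2}$ in the construction above give

$$\delta^N(IY)-I\delta^NY+a_2\delta^{N-3}Y=O(1),\qquad\delta I=m_2Y^{-2}.$$

Here $c\neq0$ by (8). With $\vartheta=6/(3+\nu)>1$, we have $I=-\frac13cs^2\tau^3(1-\epsilon\vartheta\tau^\nu+\cdots)$. By (10),

$$\delta^N(IY)-I\delta^NY=\frac{csN!}{3}\tau^{2-N}\Big(1+\epsilon\tau^\nu\big[\Pi_N(\nu)-\vartheta+(\vartheta-1)\Pi_N(3+\nu)\big]+\cdots\Big),$$

$$\delta^{N-3}Y=\frac{(N-3)!}{s}\tau^{2-N}\big(1+\epsilon\tau^\nu\,\Pi_{N-3}(\nu)+\cdots\big).$$

Since $\nu<N-2$, the two relative corrections must agree. This says

$$1+(\vartheta-1)\big(1-\Pi_N(3+\nu)\big)=\Pi_{N-3}(\nu)\Big(\prod_{i=N-2}^{N}(1-\nu/i)-1\Big).$$

By (6), the left side exceeds $1$ and the right side has modulus less than $1$. This is a contradiction. ∎

Below, "proportional" means that the ratios are constant.

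**Lemma 4.** *Let $g\ne0$ be an algebraic function of $w$, with $g$ and $g'$ bounded at finite points. Suppose that for some $n>0$ every branch at each end is $\mathrm{const}\cdot Y^n+O(Y^{-n})$. Then either the conjugates of $g$ are proportional, or $g=\alpha w^\sigma+\beta w^{-\sigma}$ with constants $\alpha,\beta,\sigma$.*

*Proof.* The Wronskians $g_ig_j'-g_jg_i'$ are bounded everywhere, so they are constant. Suppose one of them is nonzero. Differentiating them shows that $\rho=g_i''/g_i$ does not depend on $i$. So $\rho$ is rational in $w$, and it is bounded at the ends.

At a finite point some $g_i$ is nonzero, since otherwise all the Wronskians would vanish. As $g_i'$ is a bounded Puiseux series, $g_i''=o(1/x)$. So $\rho$ has no pole there. Hence $\rho$ is a constant $\sigma^2$. It is nonzero because $u$ is not algebraic in $w$. ∎

**Lemma 5.** *If the conjugates of $y$ are proportional, the solution is binomial.*

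*Proof.* The Galois group acts on $y$ through a character, so the conjugates are $\eta y$ with $\eta^k=1$. Thus $Q=y^k$ is rational in $w$. Lemmas 1 and 2 show that it is a Laurent polynomial with the stated multiplicities and exponents.

Since $\mathcal L[\eta y]=f$ for every such $\eta$, the terms $a_jP_{N-j}[y]$ with $N-j$ in a given nonzero class modulo $k$ add up to zero. The $P_n[y]$ have different growth at infinity, so all these $a_j$ vanish. ∎

## 3. Applications of the traces when $N$ divides neither $2d$ nor $2h$

We prove Theorem 1(a). Its hypothesis says that $b\ge3$ at both ends, so $N\ge3$. In Cases 1–3 we assume $N\ge4$.

By (7) and (11), $\operatorname{Tr}y=km_1+o(1)$ at each end. So $\operatorname{Tr}y$ is constant, and the two-end test gives

$$a_1=0,\qquad m_1\equiv0,\qquad\operatorname{Tr}y=0.$$

Next, $y^2=Z^2+2m_2+2m_3Z^{-1}+O(Y^{-2})$. Hence $\operatorname{Tr}y^2$ is a constant $2kc$, and

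$$m_2=c+O(Y^{-2})\quad\text{at both ends}. \tag{12}$$

By (8), $c\neq0$ exactly when $a_2\ne0$, and in that case $d=h$.

**Case 1: $a_3=0$.** Then $m_3\equiv0$, and $g=y^2-2c$ equals $Z^2+O(Y^{-2})$ at both ends. Since $g'=2P_2[y]$ is bounded at finite points, Lemma 4 applies. If $g=\alpha w^\sigma+\beta w^{-\sigma}$, its growth at the ends shows that we have a pendulum solution.

Otherwise the conjugates of $g$ are proportional. If $c=0$, Lemma 5 applies. Let $c\ne0$. A power of $g$ is rational, so $g$ is analytic at finite points where it is nonzero. Where $g=0$ we have $y\ne0$, so $g$ is analytic by Lemma 1. Therefore $g$ is a Laurent polynomial in a root of $w$. By (12) and Lemma 3 with $\nu_0=2$, it equals $\mathrm{const}\cdot w^{2s}+O(1)$ at each end. So we again have a pendulum solution.

In the next two cases $a_3\ne0$. At each end,

$$\operatorname{Tr}y^3=Y^3\sum\zeta_i^3+3km_3+o(1).$$

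By the two-end test, $\sum\zeta_i^3\ne0$ at some end $E$. There $b=3$, so $N\ge6$. Complex conjugation gives

$$\sum\zeta_i^{-3}\ne0\quad\text{at }E. \tag{13}$$

**Case 2: $a_3\ne0$, $a_2\ne0$.** Now $d=h$, so $b=3$ at both ends. The term with $Z^{-2}$ in $y^2$ has trace zero, so (12) improves to $m_2=c+O(Y^{-3})$. Lemma 3 with $\nu_0=3$ gives

$$g=y^2-2c=\zeta^2c_0^2w^{2s}+O(Y^{-1}).$$

Hence $y(g''-4s^2g)$ is bounded at both ends. It is bounded at finite points because $yg''=2P_3[y]$. So it is a constant $C$.

Since $\operatorname{Tr}g=0$, we get $C\operatorname{Tr}(1/y)=0$. But at $E$ we have $\operatorname{Tr}(1/y)\sim-cY^{-3}\sum\zeta_i^{-3}$, which is nonzero by (13). Thus $g''=4s^2g$, which is the pendulum case.

**Case 3: $a_3\ne0$, $a_2=0$.** Now $m_2\equiv0$ and $\operatorname{Tr}y=\operatorname{Tr}y^2=0$. At $E$,

$$\operatorname{Tr}y=m_4Y^{-3}\sum\zeta_i^{-3}+o(Y^{-3}),\qquad \operatorname{Tr}y^2=2m_5Y^{-3}\sum\zeta_i^{-3}+o(Y^{-3}).$$

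By (13) and Lemma 2(ii), first $a_4=0$ and then $a_5=0$. So at both ends

$$z:=y^3=Z^3+3m_3+O(Y^{-3}).$$

Put $g=z-\frac1k\operatorname{Tr}z$. If $g=0$, Lemma 5 applies. Otherwise Lemma 4 applies, since $z'=3yP_2[y]$. Under either conclusion of that lemma, the branches of $z$ at a given finite point are all analytic or all ramified. Consider

$$\Psi=z_iz_j\Big(\frac{z_i'}{z_i}-\frac{z_j'}{z_j}\Big)^2.$$

It is bounded at the ends, because $z'/z=3Y'/Y+O(Y^{-3})$. By Lemma 1, the order of $z$ at a finite point is $0$ or at least $3/2$. Where the branches are analytic, their orders are therefore $0$ or at least $2$, and $\Psi$ is bounded. Where they are ramified, they all vanish, and $\Psi=O(x)$. So $\Psi$ is constant, and it is zero if $z$ has a finite branch point.

If $z$ has no finite branch point, then $g$ is a Laurent polynomial in a root of $w$. It has no integer exponent, since its trace is zero. At $E$, each branch of $g$ is $\mathrm{const}\cdot Y^3+O(Y^{-3})$, and $Y^3$ has integer exponents. So the constant is zero. Then $z_i/z_j=1+O(Y^{-6})$ at $E$, and again $\Psi=0$.

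Thus the $z_i$, and hence the $y_i$, are proportional. Lemma 5 applies.

**Case 4: $N=3$.** By Lemma 2(iii) and (11), $k=3$. The following argument uses only that $N=k=3$.

All three values of $\zeta$ occur at each end. As before, $a_1=0$, $\operatorname{Tr}y=0$, and $\operatorname{Tr}y^2$ is a constant $6c$. Hence $y^3-3cy=Q(w)$ for a Laurent polynomial $Q$. If $c=0$, Lemma 5 applies. If $c\ne0$, we use

$$Q\mp2c^{3/2}=(y\pm\sqrt c)^2(y\mp2\sqrt c).$$

At a zero of the left side, some branch takes the value $\mp\sqrt c\ne0$ and is therefore analytic. So the zero is multiple. Consequently $Q'^2/(Q^2-4c^3)$ is bounded everywhere, and it equals $d^2=h^2$. Thus $Q=2c^{3/2}\cosh d(u-u_1)$ and $y=2\sqrt c\,\cosh\frac d3(u-u_2)$ for some constants $u_1,u_2$. This is a pendulum solution.

This proves Theorem 1(a).

## 4. Applications of the traces to the remaining orders

The case $N=1$ is trivial. In (c) we may assume $(d,h)=(1,2)$, by changing the sign of $u$, and then only $N=2,4$ remain. Three cases are left.

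**Case 1: $N=2d=2h$, or $(N,d,h)=(4,1,2)$.** At both ends $|s|=1/b$ with $b$ even.

Suppose $j$ is the least odd index with $a_j\ne0$. Then $m_i\equiv0$ for odd $i<j$. So $y^j$ consists of terms odd in $Z$, plus $jm_j+o(1)$. Taking the trace contradicts the two-end test. Hence $L$ is even, and $-y$ also solves (5).

Continue a branch $b/2$ times around an end and change its sign. This preserves the two coefficients in Lemma 2(iii), so it preserves the branch. Therefore $z=y^2$ is a Laurent series in $w^{-2s}$ with a simple pole.

Let the Riemann surface of $z$ have $n$ sheets. The quadratic differential $du^2/z$ has a simple pole at each of the $2n/b$ points over an end. By Lemma 1 it has no zeros. Its divisor has degree $4(\text{genus})-4$, so it has at most four poles. This gives $n\le2$. If $n=1$, Lemma 5 applies.

Let $n=2$ and $N=2d=2h$. The four points over the ends are then all the poles. Exchanging the sheets preserves the divisor of $du^2/z$, so $z_2/z_1$ is constant. Lemma 5 applies.

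Let $n=2$ and $(N,d,h)=(4,1,2)$. At each end $z_i=\pm Y^2+2m_2+O(Y^{-2})$, and the two signs are opposite at $\infty$. Suppose they are equal at $0$. Then the nonzero Laurent polynomial $(z_1-z_2)^2$ is $O(w)$ at $\infty$ and $O(w^2)$ at $0$, which is impossible. So $z_1+z_2=4m_2+o(1)$ at both ends. Since $d\ne h$, the two-end test gives $z_1+z_2=0$. Lemma 5 applies.

**Case 2: $N=d=h=3$.** By Lemma 2(iii), $k\le3$. Lemma 5 covers $k=1$, and Section 3, Case 4 covers $k=3$. Suppose $k=2$, and write $y_{1,2}=q\pm p$.

At each end $\zeta_1$ and $\zeta_2$ are distinct cube roots of unity, so $(\zeta_1-\zeta_2)^2=-3(\zeta_1+\zeta_2)^2$. By (7), the Laurent polynomials $q$ and $p^2$ have extreme exponents $\pm1$ and $\pm2$, and

$$H:=q^2+p^2/3=2m_1q+O(1).$$

Since $p^2$ is not a square in $\mathbb C(w)$, it has at least two zeros of odd order. They are branch points, so by Lemma 1 they are the two zeros of $q$. Hence $H/q$ is bounded everywhere and is constant. The two-end test makes this constant zero. Then $p^2=-3q^2$ is a square, a contradiction.

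**Case 3: $N=2$, with $d=h$ or $(d,h)=(1,2)$.** The equation is $y(y'+a)=f$, where $a=a_1$. If $a=0$, then $y^2$ is a Laurent polynomial plus $2f_0u$. So $f_0=0$, and Lemma 5 applies.

Let $a\ne0$. We show that $k=1$. Put

$$K=\sum_i(y_i'+a)=f\sum_i\frac1{y_i},\qquad T=\frac{\prod_iy_i}{\prod_{i<j}(y_i-y_j)^2}.$$

Here $T$ is rational in $w$, and $K$ is a Laurent polynomial with constant term $ka$. Up to sign, $K$ is the Darboux cofactor, and the use of its values at equilibria follows [3,11]. From $y_i'=f/y_i-a$ we obtain

$$T'/T=K(K-a)/f. \tag{14}$$

We first show that $R=f/T$ is a Laurent polynomial. By (14), $T$ has no finite zero where $f\ne0$. Suppose $f$ has a zero of order $\kappa$. The equation shows that a branch vanishing there has order between $1$ and $\kappa$. Number the branches so that $y_1$ has the greatest order. Then $\operatorname{ord}(y_1-y_j)\ge\operatorname{ord}y_j$ for $j>1$, and so $\operatorname{ord}T\le\operatorname{ord}y_1\le\kappa$, as required.

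Let $n_\infty$ and $n_0$ be the sums $\sum\zeta_i$ at the two ends. We make them nonnegative by choosing the sign of $Y$. Both have the parity of $k$. They are not both zero, by the two-end test applied to $\operatorname{Tr}y$. By (14), $T'/T$ tends to $dn_\infty^2/2$ at $\infty$ and to $-hn_0^2/2$ at $0$. So the highest and lowest exponents of $R$ are $d(2-n_\infty^2)/2$ and $-h(2-n_0^2)/2$. Hence

$$dn_\infty^2+hn_0^2\le2(d+h).$$

If $(d,h)=(1,2)$, then $n_\infty=0$ by (11). The inequality and parity give $n_0=0$, which is excluded. So $d=h$. Moreover $d$ is even by (11), and up to symmetry $(n_\infty,n_0)$ is $(2,0)$ or $(1,1)$.

*Case 3.1: $(n_\infty,n_0)=(2,0)$.* Now $R$ is a multiple of $w^{-d}$, and (14) becomes $K(K-a)=f'+d\cdot f$. By (7) and (8), $\operatorname{Tr}y$ is a polynomial in $w$ with constant term $2ka/d$. So $K$ is also a polynomial, and comparing constant terms gives $k(k-1)a^2=d\cdot f_0$.

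On the other hand, the constant terms in $\frac12(\operatorname{Tr}y^2)'+a\operatorname{Tr}y=kf$ give $d\cdot f_0=2a^2$. Hence $k=2$. Then $(y_1-y_2)^2$ is $O(w^{-d})$ at both ends, so it is a multiple of $w^{-d}$. Since $d$ is even, $y$ is rational in $w$. This contradicts $k=2$.

*Case 3.2: $(n_\infty,n_0)=(1,1)$.* At each end, (7) and (8) give $K=Y'+ka+o(1)$ and $f=YY'+o(Y)$. By (14),

$$\frac{T'}T=\frac{Y'}Y+\frac{(2k-1)a+o(1)}Y,\qquad T=CY\Big(1-\frac{(2k-1)a+o(1)}{sY}\Big)$$

with a constant $C\neq0$. Therefore $CR=K+(k-1)a+o(1)$. The constant term of $CR$ is $(2k-1)a\ne0$, so $C$ is the same at both ends. Hence $CR=K+(k-1)a$ identically.

Suppose $k>1$. The Laurent polynomial $R$ has extreme exponents $\pm d/2$, so it has a finite zero $u_0$. There

$$K(u_0)/a=-(k-1)<0. \tag{15}$$

Thus $T'=K(K-a)/R$ has a pole at $u_0$, and so does $T$. Hence $T'/T$ has a simple pole with negative residue. By (14), $u_0$ is a simple zero of $f$, and $f'(u_0)/a^2<0$.

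For a branch with $y_i(u_0)\ne0$, the function $f/y_i$ vanishes at $u_0$. For any other branch, $f/y_i=y_i'+a$ tends to a limit $\lambda a$, where $\lambda^2-\lambda-f'(u_0)/a^2=0$. Both roots of this quadratic have positive real part. Hence $\operatorname{Re}\big(K(u_0)/a\big)\ge0$, contrary to (15).

So $k=1$, and Theorem 1 is proved. ∎

## 5. Classifications of solutions to sine-Gordon type equations

We now allow any $a_0\ne0$ and determine which equations each family solves.

**Theorem 2.** *(i) Let $Q$ be a Laurent polynomial with both positive and negative exponents, whose zeros satisfy the multiplicity condition after (3). Let $L\neq0$ be any polynomial in $D^k$ without constant term. Then a nonconstant solution of (3) solves (2) for exactly one $f$.*

*(ii) Let $\theta$ be a nonconstant solution of (4). If $A=B$, replace $\theta$ by $\theta+i\pi/2$, which makes $A=0$. Then $u$ solves (2) for some $L$ of order $N$ if and only if $f=\sum_{j=1}^Nc_j\sinh j\theta$, with only even $j$ allowed when $A\ne0$. The operator $L$ is unique, and it is even when $A\neq0$.*

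*Proof.* (i) The function $Lu$ is invariant under $y\mapsto\eta y$ for $\eta^k=1$, so it is rational in $w$. At a zero of $Q$ with $m\ge k$, the operator $y\partial_u$ does not lower orders. At a zero with $k=n(k-m)$, $\xi$ is $x^{1/n}$ times an analytic unit, so $u$ is analytic in $\xi$. Hence $Lu$ has no finite pole.

(ii) If $A=0$, then $\dot\theta=\sqrt B\sinh\theta$. By induction, $D^n\theta$ is a combination of the $\sinh j\theta$ with $j\le n$, and $\sinh n\theta$ occurs in it.

If $A\ne0,B$, the same holds for even $n$, with only even $j$. For odd $n$, $D^n\theta$ is $\dot\theta$ times an exponential polynomial of degree $n-1$. Since $\dot\theta$ is branched as a function of $\theta$, $L$ must be even.

In both cases $Lu=f$ is a nonsingular triangular system for the coefficients of $L$. ∎

**Example 1.** Classification of all algebraic traveling waves of the sine-Gordon equation

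$$LU=\sin U+\gamma,\qquad N\ge2. \tag{16}$$

A binomial solution has $k=N$, and $Q$ has two zeros counted with multiplicity. For $k\ge3$ they must coincide, and $(k-2)\mid k$ gives $k=3$ or $4$. The values $k=2,4$ give pendulum solutions. For $k=3$ we use $D^3u=\frac13Q''-\frac19Q'^2/Q$. With $j$ an integer, the complete list is:

1. $\gamma=0$, $N$ is even, and $U=j\pi+N\operatorname{am}(\kappa(\xi-\xi_0),m)$ with modulus $m^2\ne0,1$. Here $L$ is the even operator of Theorem 2(ii).
2. $\gamma=0$, $N$ is arbitrary, $U=j\pi+2N\arctan e^{\kappa(\xi-\xi_0)}$, and $L=\frac12(-1)^jM_N(D/\kappa)$.
3. $\gamma=\pm\frac12$, $L=a_0D^3$, and $a_0\dot U^3=-\frac92(\sin U+2\gamma)$.

The $M_n$ are the Mittag-Leffler polynomials [12], defined by $\big(\frac{1+X}{1-X}\big)^\lambda=\sum M_n(\lambda)X^n$. To verify the operator in item 2, take $U=2N\arctan e^\xi$ and $X=ie^\xi$. Then

$$iU=2N\sum_{n\text{ odd}}X^n/n,\qquad i\sin U=\sum_{n\text{ odd}}M_n(N)X^n,$$

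and $nM_n(N)=\sum_l l\,2^l\binom nl\binom Nl=NM_N(n)$.

For $N=2$ the list gives the classical waves treated in [1]. For $N=4$, item 2 is the $4\pi$-kink of [4,5]. No algebraic wave exists for any $L$ when $\gamma\ne0,\pm\frac12$. The sinh-Gordon equation follows by $u=iU$.

**Example 2.** Classification for the double and triple sine-Gordon equations, $d=h=2$ and $d=h=3$.

The pendulum solutions are given by Theorem 2(ii). For a binomial solution, $n=kd/N$ is a divisor of $d$, and $Q$ has $2n$ zeros counted with multiplicity.

If $k\le2$, then $\dot U^k$ is an arbitrary trigonometric polynomial of degree $n$. If $k\ge3$, every multiplicity is at least $k/2$. We list the admissible partitions of $2n$ and discard those for which $y^k-Q$ is reducible. With $S_i=\sin\frac12(U-U_i)$, where the constants $U_i$ may coincide, this leaves:

| $n$ | $k$ | $\dot U^k$ |
|---|---|---|
| 1 | 3, 4 | $CS_1^2$ |
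| 2 | 3 | $CS_1^2S_2^2$ |
| 2 | 5 | $CS_1^4$ |
| 3 | 3, 4 | $CS_1^2S_2^2S_3^2$ |
| 3 | 4 | $CS_1^3S_2^3$ |
| 3 | 5, 7, 8 | $CS_1^6$ |

The double equation uses $n=1,2$, and the triple equation uses $n=1,3$. In every case $L$ is any polynomial in $D^k$ of order $N=kd/n$ without constant term. The nonlinearity is obtained by computing $LU$.

**Example 3.** Classification for the Dodd–Bullough–Mikhailov and Zhiber–Shabat equations, $(d,h)=(1,2)$.

Only binomial solutions occur, and $k=N$. So $L=a_0D^N$, and $Q$ is $w^{-2}$ times a cubic. For $N\le2$ the zeros of the cubic are unrestricted. For $N\ge3$ the multiplicity condition gives

$$N\in\{3,4,6\},\qquad\dot u^N=Ce^{-2u}(e^u-w_0)^3.$$

In particular, there is no algebraic wave if $L$ contains derivatives of two different orders.

## 6. Discussions and conclusions

**Sharpness.** For $N\ge5$ put $\eta=e^{2\pi i/N}$, $p=1/(1-\eta)$, $q=1/(1-\eta^2)$ and $X=e^\xi$. The numbers $p$, $\bar p=1-p$, $q$ and $\bar q=1-q$ are distinct. Let

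$$e^u=\frac{(X-p)(X-\bar p)}{(X-q)(X-\bar q)},\qquad L=D(D+1)\cdots(D+N-1).$$

Expanding in powers of $1/X$ gives

$$L\log(1-p/X)=(-1)^{N-1}(N-1)!\,\frac{p^N}{(X-p)^N}.$$

Since $\bar p^N=(-p)^N$ and $\bar q^N=(-q)^N$, the function $Lu$ is invariant under $X\mapsto1-X$. This map exchanges the two sheets of $X$ over $w$. So $Lu$ is rational in $w$, and its only poles are at $0$ and $\infty$, both of order $N$.

Thus $u$ is an algebraic solution of (2) with $d=h=N$. The two conjugates of $\dot u$ have the nonconstant ratio $(X-1)/X$. So $u$ is not binomial. It is not a pendulum solution either, since for $d=N$ that would make $\dot u^2$ rational in $w$. The threshold $N>d$ therefore cannot be replaced by $N\ge d$.

**Fan's second problem.** Fan's method expands a solution in a function $\phi$ satisfying

$$\dot\phi^2=c_r\phi^r+\dots+c_1\phi+c_0. \tag{17}$$

The problem posed in [1] is how to prove that a solution with $r>4$ is new when the equation has no reduction to an integral. As [1] stresses, a change of variable may only disguise an old solution. We therefore use an invariant under all algebraic changes of variable, namely the rank of the group of periods of $d\xi$.

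**Theorem 3.** *Let $u$ be a binomial solution for which all zeros of $Q$ have multiplicity less than $k$. If $e^u$ or $\dot u$ is an algebraic function of a solution of (17), then $r\ge\varphi(k)+1$, where $\varphi$ is Euler's function.*

*Proof.* The differential $d\xi=du/y$ is holomorphic on the compact Riemann surface of $y$, so its group of periods is nonzero. The automorphism $y\mapsto e^{2\pi i/k}y$ makes this group a module over $\mathbb Z[e^{2\pi i/k}]$. Its rank is therefore at least $\varphi(k)$.

On a common finite cover of this surface and the curve (17), we have $du/y=d\phi/\dot\phi$. Passing to or from a finite cover preserves both holomorphy and the rank. The curve (17) has genus at most $(r-1)/2$, so the rank is at most $r-1$. ∎

Now let $k=2d+1$ and

$$\dot\phi^2=\phi-\phi^{k+1},\qquad\cos U=1-2\phi^k,\qquad\dot U=k\phi^d. \tag{18}$$

Then $\dot U^k=k^k\sin^{k-1}(U/2)$. By Theorem 2(i), $D^kU$ is a trigonometric polynomial of degree $d$. The wave is real and analytic when $\phi$ oscillates between $0$ and $1$.

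For $d=2$ we have $D^2\phi^n=n(n-\frac12)\phi^{n-1}-n(n+2)\phi^{n+4}$. This gives $D^4\phi^2=\frac32-273\phi^5+384\phi^{10}$, that is,

$$D^5U=\tfrac{15}2\,(6-37\cos U+32\cos2U). \tag{19}$$

By Lemma 2(iii), the relation $\dot U^5=5^5\sin^4(U/2)$ is the only algebraic first order reduction of (19). So the equation as a whole does not reduce to the form (1) with $G$ algebraic in $e^{iU}$.

The solution (18) of this equation has Fan's form with $r=6$. By Theorem 3 it cannot be obtained with $r\le4$, whatever algebraic change of variable is made. More generally, for prime $k$ the solution (18) requires $r\ge k$, so no fixed $r$ suffices for all multiple sine-Gordon equations.

For the sine-Gordon equation the answer is the opposite. Item 3 of Example 1 is (18) with $d=1$, up to scaling and translation, so it has $r=4$. Items 1 and 2 are elliptic or elementary. Hence $r>4$ gives no new solution of (16) for any $L$.

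These results classify the waves to which the direct integral method applies with an algebraic integrand. They do not describe the other solutions of (2). For $d=h$, the orders left unclassified are those with $d\ge4$, $3\le N\le d$ and $N\mid2d$. The sharpness example shows that further families occur among them.
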